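\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\sy}{\mathsf s}
\newcommand{\w}{\mathsf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\p}{\mathfrak p}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Quotients of Deformed Double Current Algebras}
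\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the strongly prime ideals of the deformed double current algebra of $\mathfrak{gl}_r$, for all $r\ge1$ and all parameters with $tk(t+rk)\ne0$. This class contains every maximal ideal, every completely prime ideal and every prime with Noetherian quotient. The quotients describe systems of particles of three kinds, joined by a fourth kind when $k/t$ is rational. We deduce a simplicity criterion, a complete list of candidates for finite-dimensional representations, and the relation between spherical extended Cherednik algebras and quantized Gieseker varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformed double current algebras (DDCA) go back to Guay \cite{Gu}, who defined them by generators and relations. Etingof, Kalinov and Rains \cite{EKR} for $\mathfrak{gl}_1$, and Kalinov \cite{Ka} for $\mathfrak{gl}_r$, obtained them by interpolating the spherical subalgebras $B_{t,k}(n,r)$ of extended Cherednik algebras to complex $n$. Costello \cite{Co} interpolated quantized Gieseker varieties instead, and Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ} compared the different definitions. So the DDCA comes with two families of quotients. For $r=1$, Gaiotto and Rap\v c\'ak \cite{GR} found a family depending on three integers, which count M2 branes of three orientations. In this paper we ask what other quotients exist.

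Let $\D=\D_{t,k}(r)$ be the algebra of \cite{Ka}, let $K$ be its central element, and put $\D_\nu=\D/(K-\nu)$. We always assume $tk(t+rk)\ne0$. A proper ideal is \emph{strongly prime} \cite{HL} if every nonzero ideal of the quotient contains a finite subset with zero right annihilator. Maximal ideals and completely prime ideals have this property. By Goldie's theorem, so does every prime ideal with Noetherian quotient.

To each $N=(N_0,N_1,N_2,N_3)\in\Z_{\ge0}^4$ we attach an explicit module describing a system of particles of four kinds, and we let $I_N$ be its annihilator. Particles of kind $0$ exist only if $k/t$ is rational. The element $K$ acts by
\begin{equation}\label{nuN}
\nu(N)=N_0\nu_0+N_1\frac tk+N_2-N_3\frac{t}{t+rk}.
\end{equation}
Here $|\nu_0|$ is the denominator of $k/t$, and $\nu_0<0$ exactly when $-1/r<k/t<0$. Our main result, Theorem \ref{main}, is the following.

\medskip
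\emph{The nonzero strongly prime ideals of $\D_\nu$ are exactly the ideals $I_N$ with $\nu(N)=\nu$. Every proper nonzero ideal of $\D_\nu$ lies in one of them.}
\medskip

In particular $\D_\nu$ is simple if and only if $\nu$ is not of the form \eqref{nuN}. The quotient with $N=(0,0,n,0)$ is $B_{t,k}(n,r)$. For $r\ge2$, only the quotients with $N=(0,n,0,0)$ can be domains. This clarifies the conjecture of Etingof stated at the end of \cite{Ka}, which identifies $B_{t,k}(n,r)$ with a quantized Gieseker variety. As stated it fails for $r\ge2$: the two algebras are different members of one family. We do not rule out prime ideals that are not strongly prime, and we do not determine all inclusions among the $I_N$.

The closest earlier results concern single members of the family. Losev described the two-sided ideals of Cherednik algebras of type A \cite{Lo1} and of quantized Gieseker varieties \cite{Lo2}. Their finite-dimensional representations were found in \cite{BEG,Lo2,EKL}. Degenerations of Verma modules in complex rank were studied in \cite{EA}. For $r=1$ and $N_0=0$, formula \eqref{nuN} is the charge formula of \cite{GR}.

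Several of our tools are borrowed. The relations of Section \ref{sec3} are those of a shifted affine Yangian, as in \cite{KN,Ts}. Particles of kinds $1,2,3$ are the vector representations of \cite{FFJMM}, and those of kind $0$ are related to the periodic diagrams of \cite{SV}. The residue pairing comes from the theory of shuffle algebras \cite{En,Ne}. Localization over a commutative subalgebra follows \cite{DFO}, and Section \ref{sec5} adapts ideas on $q$-characters and extremal weights from \cite{FM,Ch}.

The paper is organized as follows. Section 2 fixes notation and defines the particles. In Section 3 we realize $\D$ by difference operators and construct the ideals $I_N$. In Section 4 we show that the weights of a proper quotient are rational functions of bounded degree. Section 5 classifies the generic weights. Section 6 contains the main theorem and its applications.

\section{Preliminaries and notation}

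\subsection{The DDCA}

The letter $F$ denotes an algebraically closed extension of $\C$, which we enlarge when needed.

The extended Cherednik algebra $H(n)$ of \cite{EKL} is generated by $S_n$, $\End(\C^r)^{\otimes n}$ and two commuting families $x_j$ and $y_j$. These families commute with matrices and are permuted by $S_n$. Let $\sigma_{jl}\in\End(\C^r)^{\otimes n}$ exchange two tensor factors, and put $\bar s_{jl}=s_{jl}\sigma_{jl}$. The remaining relations are
\[
[y_j,x_l]=k\bar s_{jl}\quad(j\ne l),\qquad [y_j,x_j]=t-k\sum_{l\ne j}\bar s_{jl}.
\]
The elements $x_j,y_j,\bar s_{jl}$ generate the usual rational Cherednik algebra. Let $\mathbf e$ be the symmetrizer and $B(n)=B_{t,k}(n,r)=\mathbf eH(n)\mathbf e$. Put $T_{p,q}(g)=\sum_j(g)_j\,\mathrm{Sym}(x_j^py_j^q)\mathbf e$, where Sym averages over all orderings.

We use the following facts from \cite[\S\S4.2, 5.3, 6.4]{Ka}.
\begin{itemize}
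\item $\D$ is the subalgebra of $\prod_nB(n)$ generated by the sequences $T_{p,q}(g)$. It maps onto each $B(n)$, and $K=T_{0,0}(1)$.
\item The filtration by $p+q$ has associated graded algebra $U(\mathfrak{gl}_r[x,y])$. In particular $\D_\nu$ is a domain.
\item If a fixed monomial in the $x_j,y_j,(g)_j$ is summed over all values of its indices and multiplied by $\mathbf e$, the resulting sequence lies in $\D$.
\end{itemize}
We grade $\D$ by $\deg x_j=1$ and $\deg y_j=-1$. The relations give $[y_j,\sum_lx_l^p]=tp\,x_j^{p-1}$ and $[\sum_ly_l^p,x_j]=tp\,y_j^{p-1}$. Hence
\begin{equation}\label{lower}
[T_{0,1}(1),T_{p,0}(g)]=tp\,T_{p-1,0}(g),\qquad T_{p,q}(g)\in\C^\times\cdot(\ad T_{0,2}(1))^q\,T_{p+q,0}(g).
\end{equation}

\subsection{Weights}

Let $\Gamma=\Z/r\times\C$. Its points, also over $F$, are called \emph{sites}. The first coordinate of a site is its \emph{colour}, and the second is denoted by $z$. A polynomial on $\Gamma$ is an $r$-tuple of polynomials in $z$. Let $1_i$ be the indicator of the colour $i$. Let $\br u$ equal $z(u)$ if $u$ has colour $0$, and $1$ otherwise. Put
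\[
(\epsilon_1,\epsilon_2,\epsilon_3)=\Big(k,\frac tr,-k-\frac tr\Big),\qquad \omega_1=(0,\epsilon_1),\quad\omega_2=(1,\epsilon_2),\quad\omega_3=(-1,\epsilon_3).
\]
The $\epsilon_a$ are nonzero, and $\sum\omega_a=0$. Let $\Lambda$ be the group generated by the $\omega_a$. The letters $a,b,c$ denote $1,2,3$ in some order. Define
\[
\varphi(u)=\prod_a\frac{\br{u+\omega_a}}{\br{u-\omega_a}},\qquad \zeta(u)=\frac{\br{u+\omega_1}\br{u+\omega_2}\br{-u-\omega_3}}{\br u}.
\]
Then $\varphi(u)=\zeta(u)/\zeta(-u)$ and $\varphi(0)=-1$.

\begin{defn}
A \emph{weight} is a tuple $\psi=(\psi_i)_{i\in\Z/r}$ of series $\psi_i=z^{\delta_{i0}}(1+\sum_{s\ge1}\psi_{i,s}z^{-s})$ with $\sum_i\psi_{i,1}=0$. We view it as a function on $\Gamma$ expanded at infinity. Let $\cH$ be the ring of polynomial functions on the space of weights. We \emph{add} or \emph{remove a box} at the site $u$ by passing to
\[
\psi\oplus u=\psi\cdot\varphi(\,\cdot-u)\qquad\text{or}\qquad\psi\ominus u=\psi\cdot\varphi(\,\cdot-u)^{-1}.
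\]
\end{defn}

Write $\Res$ for the sum over all colours of the coefficient of $z^{-1}$. Consider the operator
\[
\Delta g(u)=g(u+\omega_1)+g(u+\omega_3)-g(u)-g(u-\omega_2)
\]
on $\C[\Gamma]$. Up to sign it is the product of the difference operators along $\omega_1$ and $\omega_3$. So it is surjective, and its kernel is spanned by $z$ and the $1_i$. Therefore the formula $P(\Delta g)=\Res(g\psi'/\psi)-g(0)$ defines a linear map $P:\C[\Gamma]\to\cH$, which identifies $\cH$ with the symmetric algebra of $\C[\Gamma]$. Adding a box at $u$ increases $P(g)$ by $g(u+\omega_2)-g(u)$. This last difference operator is surjective, with kernel $\C$. Put $\cH_\nu=\cH/(P(1)-\nu)$.

We write divisors as elements of the group ring, with basis $[u]$, and count zeros positively. Adding a box at $u$ changes the divisor of a rational weight by $[u]\Phi$, where
\[
\Phi=\prod_a(1-[\omega_a])=\sum_a([-\omega_a]-[\omega_a]).
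\]
The element $\Phi$ is not a zero divisor. The \emph{moments} of $D$ are the sums $\sum D(u)z(u)^j$; they vanish for $j\le2$ on multiples of $\Phi$. The restriction of a divisor to a coset of $\Lambda$ is called a \emph{cluster}.

An \emph{$a$-line} is a coset of $\Z\omega_a$. The sum of a divisor over a line does not change when boxes are added or removed. We call $\omega_a$ \emph{regular} if $\omega_b\notin\Z\omega_a$.

\subsection{Particles}

If $k/t\notin\mathbb Q$, then $\Lambda\cong\Z^2$ and every $\omega_a$ is regular.

If $k/t\in\mathbb Q$, exactly two of the numbers $\epsilon_a/t$ have the same sign. Call the corresponding vectors $\alpha$ and $\beta$, so that the third is $-\gamma$ with $\gamma=\alpha+\beta$. The relations between $\alpha$ and $\beta$ are generated by a single one, $m_\alpha\alpha=m_\beta\beta$, with $m_\alpha,m_\beta\ge1$. A coset of $\Lambda$ splits into $m_\beta$ lines along $\alpha$, into $m_\alpha$ lines along $\beta$, and into $\ell=m_\alpha+m_\beta\ge2$ lines along $\gamma$. In particular $-\gamma$ is regular.

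\begin{defn}
A \emph{particle} is one of the following sets of divisors $1_\Sigma\Phi$, which are called its \emph{states}.
\begin{itemize}
\item A \emph{leg of kind $a$}. Here $\Sigma$ runs over the half-lines $\{u-j\omega_a:j\ge1\}$ in a fixed $a$-line. The state is
\[
\tau_a(u)=[u+\omega_b]+[u+\omega_c]-[u]-[u-\omega_a].
\]
\item For rational $k/t$, a \emph{layer}, or particle of kind $0$. Here $\Sigma$ runs over the nonempty proper subsets of a fixed coset of $\Lambda$ that are stable under subtracting $\alpha$ and $\beta$.
\end{itemize}
A site is \emph{addable} or \emph{removable} if adding it to $\Sigma$, or removing it from $\Sigma$, gives another state.
\end{defn}

For a layer, and for a leg along $\alpha$ or $\beta$, a direct check gives
\begin{equation}\label{corners}
1_\Sigma\Phi=([-\gamma]-1)\mu,\qquad\mu=\sum_{u\text{ addable}}[u]-\sum_{u\text{ removable}}[u+\gamma],
\end{equation}
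and each $\gamma$-line carries at most one term of $\mu$. So the poles of any state are simple, and they are exactly its addable and removable sites. A particle has finitely many states up to translation.

\begin{rem}\label{coincide}
All line sums of a layer vanish. A leg along a regular $\omega_a$ has sum $-2$ on its own line. If $\omega_a$ is not regular, a leg of kind $a$ is the same thing as a layer. In that case we count it as a layer and identify the labels $N$ below accordingly. After this identification, a particle in a given coset is determined by its line sums.
\end{rem}

The degree and the first moment of any state vanish. For $r\ge2$, a leg of kind $1$ and colour $i$ has degree $\delta_{j,i+1}+\delta_{j,i-1}-2\delta_{ji}$ in colour $j$. All other particles have degree zero in each colour.

\begin{defn}
Given $N$, take $N_0$ layers, $N_1$ legs of kind $1$ of each colour, $N_2$ legs of kind $2$ and $N_3$ legs of kind $3$. Place them in cosets whose $z$-coordinates are algebraically independent over $\C$. Let $\cW_N$ be the set of weights whose divisor is $[0]$ plus one state of each particle.
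\end{defn}

The set $\cW_N$ is unique up to automorphisms of $F$. Since $\Delta z^2=-2\epsilon_1\epsilon_3$, a leg of kind $a$ contributes $\epsilon_2/\epsilon_a$ to $P(1)$. A layer contributes as much as $m_\beta$ legs along $\alpha$. Computing $m_\beta$ in the three ranges of $k/t$ cut out by $0$ and $-1/r$, one finds that this contribution is $\nu_0$. So $P(1)=\nu(N)$ on $\cW_N$.

\section{The DDCA and difference operators}\label{sec3}

\subsection{The basic relations}

We consider elements $e[g]$ and $f[g]$, linear in $g\in\C[\Gamma]$, together with elements $h\in\cH$. We think of $e[g]$ as a field $e(u)$ paired with $g(u)$. For a word $\w$ of length $l$ in the letters $e,f$ and for $G\in\cH[\Gamma^l]$, this defines $\w[G]$; the coefficients from $\cH$ are always placed on the right. We abbreviate
\[
e^n=e(u_n)\cdots e(u_1),\qquad f^n=f(u_1)\cdots f(u_n).
\]
The \emph{basic relations} are
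\begin{gather}
h\,e(u)=e(u)\,h(\psi\oplus u),\qquad h\,f(u)=f(u)\,h(\psi\ominus u),\tag{R1}\\
[e[g],f[g']]=\Res(gg'\psi),\tag{R2}\\
\begin{aligned}
\textstyle\prod_a\br{u-v-\omega_a}\,e(u)e(v)&=\textstyle\prod_a\br{u-v+\omega_a}\,e(v)e(u),\\
\textstyle\prod_a\br{u-v+\omega_a}\,f(u)f(v)&=\textstyle\prod_a\br{u-v-\omega_a}\,f(v)f(u).
\end{aligned}\tag{R3}
\end{gather}
They are preserved by $e\leftrightarrow f$, $\omega_a\mapsto-\omega_a$, $\psi\mapsto-\psi$. So each consequence of them has a \emph{mirror version}.

\begin{lemma}\label{thin}
For $\psi\in\cW_N$ and each addable site $u$, choose $\kappa(\psi,u)\in F^\times$. Suppose that
\begin{equation}\label{cocycle}
\kappa(\psi\oplus v,u)\,\kappa(\psi,v)=\varphi(u-v)\,\kappa(\psi\oplus u,v)\,\kappa(\psi,u)
\end{equation}
whenever $u\ne v$ are both addable. On the space with basis $|\psi\rangle$, $\psi\in\cW_N$, let $\cH$ act diagonally. Let the only nonzero matrix coefficients of $e[g]$ and $f[g]$ be
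\[
\langle\psi\oplus u|\,e[g]\,|\psi\rangle=g(u)\kappa(\psi,u),\qquad\langle\psi|\,f[g]\,|\psi\oplus u\rangle=-g(u)\frac{\Res_u\psi}{\kappa(\psi,u)}.
\]
Then the basic relations hold. Moreover, such a system $\kappa$ exists.
\end{lemma}

\begin{proof}
Relation (R1) is clear. Two addable sites never differ by $\pm\omega_a$, and they can be added in either order. If $v$ becomes addable only after $u$ is added, then $v-u$ is some $\omega_a$, and the polynomial in (R3) vanishes. So \eqref{cocycle} gives the first relation in (R3). Since $\Res_u(\psi\oplus v)=\varphi(u-v)\Res_u\psi$, it also gives the second one, as well as the vanishing of the off-diagonal terms in (R2). The diagonal term is the residue theorem, because $\varphi(0)=-1$.

For existence, fix $\psi^0\in\cW_N$, and let $\pi(v)$ be the signed number of boxes at $v$ that lead from $\psi^0$ to $\psi$. Take $\kappa(\psi,u)=\prod_v\zeta(u-v)^{\pi(v)}$, omitting the factors that are zero or infinite.
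\end{proof}

\subsection{Generators of the DDCA}

\begin{prop}\label{gens}
The algebra $\D$ is generated by elements $e[g]$, $f[g]$ and an image of $\cH$, which satisfy the basic relations, with $K=P(1)$. Each $B(n)$ acts faithfully on a module of Lemma \ref{thin} with $N=(0,0,n,0)$.
\end{prop}

\begin{proof}
\emph{The operators.} Put $U_j=x_jy_j-k\sum_{l<j}\bar s_{jl}$ and $\varpi=\bar s_{12}\cdots\bar s_{n-1,n}$. The rational Cherednik algebra embeds in the trigonometric one \cite{Su}. Thus it has the standard faithful action on $\C[U_1,\dots,U_n]$, given by
\begin{gather*}
\bar s_{j,j+1}\phi=\phi^{s}+k\frac{\phi-\phi^{s}}{U_j-U_{j+1}},\qquad (x_1\varpi\phi)(U)=\phi(U_2,\dots,U_n,U_1-t),\\
(\varpi^{-1}y_1\phi)(U)=(U_n+t)\,\phi(U_n+t,U_1,\dots,U_{n-1}).
\end{gather*}
Here $\phi^s$ is $\phi$ with $U_j$ and $U_{j+1}$ exchanged. Hence $B(n)$ acts faithfully on $(\C[U]\otimes(\C^r)^{\otimes n})^{S_n}$. An invariant is determined by its components at the sequences $1\le i_1\le\dots\le i_n\le r$. Setting $u_j=(i_j,U_j+i_j\epsilon_2)$ identifies the invariants with the symmetric polynomials on $\Gamma^n$. On these, let $P(g)$ be multiplication by $\sum g(u_j)$, and put
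\begin{align*}
(e[g]\phi)(u)&=\sum_jg(u_j-\omega_2)\prod_{l\ne j}\frac{\br{u_j-u_l+\omega_1}}{\br{u_j-u_l}}\;\phi(\dots,u_j-\omega_2,\dots),\\
(f[g]\phi)(u)&=\kappa_0\sum_jg(u_j)\br{u_j}\prod_{l\ne j}\frac{\br{u_j-u_l-\omega_1}}{\br{u_j-u_l}}\;\phi(\dots,u_j+\omega_2,\dots),
\end{align*}
where $\kappa_0=-\br{-\omega_1}\br{-\omega_3}/\br{\omega_2}$. These operators also act on finitely supported functions on the orbit of a generic point under the shifts. There they are the operators of Lemma \ref{thin} with
\[
\kappa(\psi,u_j)=\prod_{l\ne j}\frac{\br{u_j-u_l-\omega_3}}{\br{u_j-u_l+\omega_2}},
\]
and this system satisfies \eqref{cocycle}. Both actions of symmetric difference operators are faithful, so the basic relations hold.

\emph{They come from $\D$.} If $\phi$ is symmetric in $U_2,\dots,U_m$, then
\[
\Big(1+\sum_{j=2}^m\bar s_{1j}\Big)\phi=\sum_{j=1}^m\ \prod_{l\ne j,\ l\le m}\frac{U_j-U_l+k}{U_j-U_l}\;\phi|_{U_1\leftrightarrow U_j}.
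\]
The analogous formula holds with $-k$ when the last variable is singled out. Applying these formulas to each block of equal indices $i_j$ gives, for $1\le i<r$,
\begin{gather*}
e[1_i]=T_{0,0}(E_{i+1,i}),\qquad e[1_0]=T_{1,0}(E_{1r}),\\
f[1_i]=\kappa_0T_{0,0}(E_{i,i+1}),\qquad f[1_0]=\kappa_0T_{0,1}(E_{r1}).
\end{gather*}
Next, $P(1_i)=T_{0,0}(E_{ii})$. The operators $C_i=\sum_{j:\,i_j=i}U_j$ and $\Theta=\sum_jU_j^2$ equal
\begin{align*}
C_i&=\sum_j(E_{ii})_jx_jy_j-k\binom{P(1_i)}2-k\sum_{i'<i}\sum_{j\ne l}(E_{ii'})_j(E_{i'i})_l,\\
\Theta&=\sum_j(x_jy_j)^2-k\sum_{j\ne l}x_jy_j\bar s_{jl}+k^2\binom K2+\frac{k^2}3\sum_{j,l,m\text{ distinct}}\bar s_{jl}\bar s_{jm}.
\end{align*}
Since $\bar s_{jl}\mathbf e=\sigma_{jl}\mathbf e$, both lie in $\D$. Hence so does $P(z^2)$. Commutators with $P(z^2)$ now produce all $e[g]$ and $f[g]$, and then (R2) produces all of $\cH$.

\emph{They generate.} The subalgebra they generate contains $C_i$, $\Theta$ and all $T_{0,0}(g)$. It contains $T_{p,0}(g)$ and $T_{0,p}(g)$ for traceless $g$. For $r\ge2$ we have
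\[
\big[C_1,T_{1,0}(E_{11}-\tfrac1r)\big]=\frac{r-1}r(t+rk)\,T_{1,0}(E_{11})-k\sum_{i>1}T_{1,0}(E_{1i})T_{0,0}(E_{i1}).
\]
So the subalgebra contains $T_{1,0}(1)$, and in the same way it contains $T_{0,1}(1)$. For $r=1$ both are among the generators. Finally,
\[
[[\Theta,T_{p,0}(1)],T_{q,0}(1)]=2t^2pq\,T_{p+q,0}(1),\qquad[[\Theta,T_{0,1}(1)],T_{0,1}(1)]=2t^2\,T_{0,2}(1),
\]
and \eqref{lower} gives all $T_{p,q}(g)$.
\end{proof}

\subsection{Triangular decomposition}

The \emph{symbol} of $G\in\C[\Gamma^n]$ is the symmetric polynomial
\[
\sy(G)=\sum_{S_n}G(u_1,\dots,u_n)\prod_{j<l}\zeta(u_l-u_j).
\]
By (R1) and (R2), every element of $\D$ is a sum of terms $(f^me^n)[G_{mn}]$. We define its symbol by applying $\sy$ to both groups of variables in each $G_{mn}$.

\begin{prop}\label{tri}
Such a sum vanishes in $\D$ if and only if its symbol vanishes. The same holds in $\D_\nu$, with coefficients in $\cH_\nu$. In particular $\D$ is presented by (R1), (R2) and the relations $e^n[G]=f^n[G]=0$ for $\sy(G)=0$.
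\end{prop}

\begin{proof}
Suppose $\sy(G)=0$. On symmetric polynomials in any number of variables, write
\[
(e^n[G]\phi)(u)=\sum_\lambda c_\lambda(u)\,\phi(u-\lambda\omega_2).
\]
If all $\lambda_j\le1$, then by \eqref{cocycle} the function $c_\lambda$ is a multiple of a shift of $\sy(G)$, so it vanishes. Suppose some $c_\lambda$ is nonzero, and choose $\lambda$ with as many nonzero entries as possible. Then some $\lambda_j\ge2$.

Adjoin a variable $v$ which is not shifted. The part of $c_\lambda$ involving both $u_j$ and $v$ is
\[
\prod_{s=0}^{\lambda_j-1}\frac{\br{u_j-s\omega_2-v+\omega_1}}{\br{u_j-s\omega_2-v}}.
\]
The poles with $1\le s<\lambda_j$ could all cancel only if $\omega_1=0$ or $\omega_1=-\omega_2$, and both are excluded. So $c_\lambda$ has a pole along some hyperplane $v=u_j-s\omega_2$ with $1\le s<\lambda_j$. At a generic point of this hyperplane, just one other term evaluates $\phi$ at the same unordered configuration. That term shifts $u_j$ by $s$ steps and $v$ by $\lambda_j-s$ steps, so it is zero by the choice of $\lambda$. Hence $e^n[G]\phi$ has a pole for a suitable symmetric polynomial $\phi$, which is absurd. Thus $e^n[G]=0$, and in the same way $f^n[G]=0$.

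Conversely, take a nonzero component of the symbol with $m+n$ maximal. Consider the matrix coefficient that moves $n$ legs one step forward and $m$ other legs one step back. It is this component times a nonzero function. As the number of remaining legs grows, the values of the $P(g)$ fill a Zariski dense set. So this coefficient is nonzero in some $B(n')$.

Thus $\D$ is the tensor product of two spaces of symbols with $\cH$. The remaining claims follow.
\end{proof}

\subsection{The ideals $I_N$}

For polynomials $G,G'$ on $\Gamma^n$ put
\begin{equation}\label{pair}
(G',G)_\psi=(-1)^n\Res\frac{G'\,\sy(G)}{\prod_{j<l}\zeta(u_j-u_l)}\prod_j\psi(u_j),
\end{equation}
expanded in the region $|z_n|\gg\dots\gg|z_1|$. Suppose that in $f^n[G']e^n[G]$ we move the letters $f$ to the right one at a time, using (R1) and (R2). Then \eqref{pair} is the sum of the terms in which no $f$ reaches the right end. Indeed, contracting an $f$ with $e(u_j)$ gives $-\psi(u_j)$, times a factor $\varphi(u_j-u_l)$ for each surviving $e(u_l)$ to its right.

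\begin{prop}
The modules of Lemma \ref{thin} are modules over $\D\otimes F$.
\end{prop}

\begin{proof}
Let $\sy(G)=0$ and $\psi\in\cW_N$. Choose a polynomial $\chi$ on $\Gamma$ whose zeros are the removable sites of $\psi$. Replace $f[g]$ by $f[\chi g]$, and replace the series $\psi$ by $\chi\psi$. The relations used to derive \eqref{pair} persist, and the new operators $f$ kill $|\psi\rangle$. So the new operators $f^n[G']$ kill $e^n[G]|\psi\rangle$ for all $G'$. As $\chi$ does not vanish at the added sites, this forces $e^n[G]|\psi\rangle=0$. The mirror argument treats $f^n[G]$, and Proposition \ref{tri} applies.
\end{proof}

\begin{defn}
Let $M_N$ be such a module, let $I_N$ be its annihilator in $\D_{\nu(N)}$, and put $\cA_N=\D_{\nu(N)}/I_N$.
\end{defn}

Lemma \ref{unique} will show that $M_N$ does not depend on $\kappa$. Hence $\cA_{(0,0,n,0)}=B(n)$.

\section{Weights of proper quotients}

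In Sections 4 and 5 we fix a proper nonzero ideal $I\subset\D_\nu$. Put $A=\D_\nu/I$ and $R=\cH_\nu/(I\cap\cH_\nu)$. Let $V$ be the collection of weights, over all fields $F$, that are points of $R$.

\subsection{Ideals meet the subalgebra $\cH_\nu$}

\begin{prop}\label{meet}
We have $I\cap\cH_\nu\ne0$.
\end{prop}

\begin{proof}
Let $\w$ be a word of length $l$ with a colour attached to each letter. Let $\mathfrak a(\w)$ be the largest ideal of the domain $\cH_\nu[z_1,\dots,z_l]$ such that $\w[\mathfrak a(\w)]\subset I$. We must show that $\mathfrak a(\emptyset)\ne0$.

\emph{Some $\mathfrak a(\w)$ is nonzero.} Let $S$ be the symbol of a nonzero element of $I$. Choose a connected component $Z$ of $\Gamma^m\times\Gamma^n$ on which $S\ne0$, with $m+n$ maximal. Denote the two groups of variables by $v_l$ and $u_j$. Commutators with $\cH$ multiply symbols by the sums $\sum g(u_j)-\sum g(v_l)$, with $g$ arbitrary.

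Put $\theta=\prod\br{u_j-v_l}$. By \cite{St}, a polynomial symmetric in two groups of variables is a polynomial in differences of power sums, provided it becomes independent of $u_1$ when we set $v_1=u_1$. Apply this in each colour. It shows that any symmetric multiple of $\theta$ on $Z$ is a polynomial in our sums.

This polynomial can be chosen to vanish on every other component that carries $S$ and is not a permutation of $Z$. Indeed, if the differences of the colour counts are not those of $Z$, the sums with $g=1_i$ separate the component from $Z$. Otherwise the component has fewer variables of some colour, and it is obtained by setting some $u_j=v_l$ in that colour, where $\theta$ vanishes.

For any $G$ supported on $Z$, the element $(f^me^n)[\theta SG]$ has symbol $\theta S\,\sy(G)$. So it lies in $I$, and $\theta S\in\mathfrak a(f^me^n)$.

\emph{Shortening the word.} Let $0\ne G\in\mathfrak a(e(u)\w)$, where $u$ has colour $i$. Let $v$ have the same colour. Then $G\in\mathfrak a(f(v)e(u)\w)$. By (R1), the polynomial $G'$ obtained by substituting $\psi\ominus v$ for $\psi$ in $G$ lies in $\mathfrak a(e(u)\w f(v))$. By (R2) and (R3), moving $f(v)$ across $\w$ costs a nonzero polynomial $\Pi$ that does not involve $u$. Thus $GG'\Pi$ lies in both $\mathfrak a(ef\w)$ and $\mathfrak a(fe\w)$. Its restriction $G''$ to $u=v$ is nonzero.

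By (R2), $\mathfrak a(\w)$ contains $\Res_z(z^sG''\tilde\psi_i)$ for all $s\ge0$, where $\tilde\psi$ is $\psi$ shifted by the boxes of $\w$. The universal series $\psi_i$ is not rational, so one of these residues is nonzero. Words starting with $f$ are treated in the same way.
\end{proof}

\subsection{Poles and boxes}

Let $W$ be an $\cH$-stable subspace of a $\D\otimes F$-module. Let $\Supp W$ be the set of weights over $F$ at which the annihilator of $W$ in $\cH\otimes F$ vanishes. Let $W_n^+$ and $W_n^-$ be the spans of all $e^n[G]W$ and all $f^n[G]W$.

For rational $k/t$, put $Q(u)=u+\Z_{\ge0}\alpha+\Z_{\ge0}\beta$. The \emph{ribbon} $\rho(u)=Q(u)\setminus Q(u+\gamma)$ has one site on each $\gamma$-line. We order it as
\[
u,\quad u+\alpha,\dots,u+(m_\alpha-1)\alpha,\quad u+\beta,\dots,u+(m_\beta-1)\beta,\quad\hat u=u+m_\alpha\alpha.
\]

\begin{lemma}\label{boxes}
Let $\psi\in\Supp W$, and let $u_1,\dots,u_n$ be sites with $\psi\ominus u_j\notin\Supp W_1^-$ for all $j$. Then $\psi\oplus u_1\oplus\dots\oplus u_n\in\Supp W_n^+$ in each of the following cases. In (b)--(d), $\psi$ is rational with divisor $D$.
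\begin{enumerate}
\item[(a)] All $u_j$ have colour $i$, and $\psi_i$ is not rational.
\item[(b)] All $u_j$ equal $u$, and $D(u)\le-n$.
\item[(c)] $u_{j+1}=u_j+\omega_a$ with $\omega_a$ regular, and $D(u_1)+\dots+D(u_j)<0$ for all $j$.
\item[(d)] The $u_j$ form a ribbon $\rho(u)$, and $D=p([\hat u]-[u])$ on it, with $p\ge1$.
\end{enumerate}
The mirror statements also hold.
\end{lemma}

\begin{proof}
Suppose the conclusion fails. Choose $h$ killing $W_n^+$ and $h'$ killing $W_1^-$ such that the polynomial
\[
G_0(v_1,\dots,v_n)=h(\psi\oplus v_1\oplus\dots\oplus v_n)\prod_jh'(\psi\ominus v_j)
\]
is nonzero at $(u_1,\dots,u_n)$. Insert the first factor into $e^n$ and the others into $f^n$, with coefficients in $\cH\otimes F$ on the right. The first factor makes the resulting element of the form $f^ne^n$ kill $W$. The other factors make every term in which some $f$ reaches the right end kill $W$. So the remaining term kills $W$, and evaluating it at $\psi$ gives
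\[
(G_0G',G)_\psi=0\qquad\text{for all }G,G'.
\]

In case (a), take $G$ with $\sy(G)\ne0$ in colour $i$, and take $G'$ divisible by the denominators. We obtain a nonzero polynomial in the kernel of the $n$-th tensor power of the form $\Res(gg'\psi_i)$. But this form is nondegenerate, since $\psi_i$ is not rational.

In the other cases, \eqref{pair} is a finite sum of iterated local residues. By the choice of $G'$ we can isolate the one at $(u_1,\dots,u_n)$ and cancel any local unit. Let $z_j$ now be a local coordinate at $u_j$. It suffices to find one nonzero local residue.

In case (b), take $G=\prod z_j^{j-1}$, so that $\sy(G)$ is a local unit. The integrand is then $\prod_{j<l}(z_l-z_j)\prod z_j^{D(u)}$. Its residue against a suitable monomial is nonzero.

In cases (c) and (d) the sites are distinct. Choose $G$ vanishing to high order at their nontrivial permutations. The integrand becomes $\prod\psi(u_j)\prod_{j<l}\varphi(u_l-u_j)$.

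In case (c) this is $\prod z_j^{D(u_j)}\prod(z_{j+1}-z_j)^{-1}$ up to a unit. Multiply it by $z_n^{-1-\sum D(u_j)}$, and take residues in $z_n,z_{n-1},\dots$ in turn. At the step $j\ge2$ the exponent of $z_j$ is $-1-\sum_{l<j}D(u_l)\ge0$. At the last step it is $-1$. So the residue is $1$.

In case (d) the integrand is $z_n^pz_1^{-p}\prod(z_l-z_j)^{-1}$ up to a unit. The product runs over the edges of the two paths from $u$ to $\hat u$, one along $\alpha$ and one along $\beta$. The residue in $z_n$ is the complete symmetric polynomial of degree $p-1$ in the two preceding variables. The following residues set both of them equal to $z_1$. The result is $p\ne0$.
\end{proof}

Taking $W=A\otimes F$, we may apply the lemma with $V$ in place of all three supports.

\begin{prop}\label{rat}
The weights in $V$ are rational functions of bounded degree.
\end{prop}

\begin{proof}
Suppose $\psi\in V$ and $\psi_i$ is not rational. There are two possibilities. Either every weight obtained from $\psi$ by removing boxes of colour $i$ lies in $V$. Or there is such a weight $\psi'\in V$ with $\psi'\ominus u\notin V$ for all but finitely many $u$ of colour $i$. In the second case Lemma \ref{boxes}(a) lets us add any number of generic boxes of colour $i$ to $\psi'$.

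In both cases, pass to the Zariski closure. It follows that $V$ contains every weight obtained from $\psi$ by a shift
\[
P(g)\mapsto P(g)+\eta\big(g(\cdot+\omega_2)-g\big),
\]
where $\eta$ is any linear functional on the polynomials of colour $i$. The generic such weight has a non-rational component $\psi_{i+1}$, because boxes of colour $i$ create arbitrarily many poles in colour $i+1$. Going around all the colours, we find that $V$ contains every weight with $P(1)=\nu$. This contradicts Proposition \ref{meet}.

If the degrees were unbounded, an ultraproduct of points of $V$ would be a non-rational point of $V$.
\end{proof}

\subsection{Generic weights}\label{generic}

By Proposition \ref{rat}, the transcendence degree over $\C$ of a weight in $V$ is bounded. Let $d$ be its maximum, and call the weights that attain it \emph{generic}. This degree is also the transcendence degree of the field generated by the zeros and poles.

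\begin{lemma}\label{shapes}
Let $\psi\in V$ be generic, with a nonzero cluster $D$ on a coset $C$. Consider the divisors $D+\pi\Phi$ on $C$, with $\pi$ finitely supported, whose substitution for $D$ gives a point of $V$.
\begin{enumerate}
\item[(a)] They fall into finitely many classes up to translation.
\item[(b)] If there are infinitely many of them, the coordinate of $C$ is transcendental over the field $F_0$ generated by the zeros and poles outside $C$.
\item[(c)] $D$ is not a multiple of $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in C$. Given infinitely many such divisors, take the ultraproduct of the corresponding weights. It lies in $V$ and has the same clusters outside $C$. It has a zero or pole $u+w$, where $w$ lies in the ultrapower of $\Lambda$ and $z(w)$ is transcendental over $F$. If $z(u)$ were algebraic over $F_0$, this weight would have transcendence degree greater than $d$. This proves (b).

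If there are infinitely many classes, we can obtain two zeros or poles $u+w$ and $u+w'$ with $z(w-w')$ transcendental over $F$. By (b), $z(u)$ is transcendental over $F_0$. It remains so over $F_0(z(w),z(w'))$, since $z(w)$ and $z(w')$ are ultralimits of complex numbers. Again the transcendence degree exceeds $d$. This proves (a).

For (c), suppose all our divisors have the form $\pi\Phi$. By (a) the number $\sum\pi(v)$ is bounded. Choose $\pi\ne0$ for which it is maximal or minimal; by symmetry, say maximal. Then no box can be added on $C$.

Let $\omega_a$ be regular, and put $\mu=-\pi(1-[\omega_b])(1-[\omega_c])$. Then $\mu\ne0$ and $\sum\mu(v)=0$, so $\mu$ has a positive maximum. On a line where it is attained, let $v$ be the last such site in the direction $-\omega_a$. The sums of $\pi\Phi$ over $v,v-\omega_a,\dots,v-(j-1)\omega_a$ equal $\mu(v-j\omega_a)-\mu(v)<0$. By the mirror of Lemma \ref{boxes}(c), all these boxes can be removed.

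We obtain the divisors $D'+\tau_a(v-j\omega_a)$ for all $j\ge0$, with $D'$ fixed. Here $D'\ne0$, because the second moment of $\tau_a$ is nonzero. This contradicts (a).
\end{proof}

Let $\psi$ be generic, and suppose $\psi\oplus u$ or $\psi\ominus u$ lies in $V$, possibly over a larger field. By (c), the site $u$ lies in a coset that already carries a nonzero cluster, and that cluster stays nonzero. So the new weight is again generic. In particular there is $h\in I\cap\cH_\nu$ such that $h(\psi\oplus u)$ and $h(\psi\ominus u)$ are nonzero polynomials in $u$ on every colour.

\begin{cons}\label{module}
Fix a generic weight $\psi^0:R\to F$. Its kernel $\p$ is a minimal prime. Put $M=A\otimes_RF$ and $\bv_0=1\otimes1$.
\end{cons}

\begin{lemma}\label{artin}
The ring $R_\p$ is Artinian, and $M\ne0$. The action of $\cH$ on $M$ is locally finite, with generic weights. Each vector has a finite-dimensional span of images under the $e[g]$ and $f[g]$.
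\end{lemma}

\begin{proof}
Take $h$ as above for $\psi^0$. By (R1), in $A$ we have $e[h(\psi\oplus u)g]=0$ and $f[h(\psi\ominus u)g]=0$ for all $g$. By (R2), the series $h(\psi\oplus u)h(\psi\ominus u)\psi(u)$ is therefore a polynomial over $R$. The maximal ideal of $R_\p$ is nil, so on each colour the first two factors are a unit of $R_\p[z]$ times a monic polynomial. Thus the coefficients of $\psi$ satisfy a monic recurrence over $R_\p$. Hence $R_\p$ is a localization of a finitely generated algebra, and it is Artinian. As $R_\p\subset A\otimes_RR_\p$, we get $M\ne0$.

Now let $W\subset M$ be finite-dimensional and $\cH$-stable, with generic weights. For a suitable $h$, the space $W_1^+$ is a quotient of the cokernel of $h(\psi\oplus u)$ acting on $W\otimes\C[\Gamma]$. This cokernel is finite-dimensional. The weights of $W_1^+$ lie in $V$ and differ from those of $W$ by one box, so they are generic. The same applies to $W_1^-$. Induct, starting from $F\bv_0$.
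\end{proof}

So $M$ is the sum of its generalized weight spaces $M_\psi$. On $M_\psi$ we can write $e[g]=\sum_ue_u[g]$. The \emph{local operator} $e_u[g]$ takes values in $M_{\psi\oplus u}$, and on a given vector it depends only on a finite jet of $g$ at $u$. Define $f_u[g]$ in the same way. We drop $g$ from the notation when it is arbitrary. The basic relations give the following rules.
\begin{enumerate}
\item[(L1)] $e_u$ and $f_v$ commute if $u\ne v$.
\item[(L2)] $e_ue_v$ is a combination of operators $e_ve_u$ unless $u-v\in\{\omega_1,\omega_2,\omega_3\}$. Likewise $f_uf_v$ is a combination of operators $f_vf_u$ unless $v-u\in\{\omega_1,\omega_2,\omega_3\}$.
\end{enumerate}

\section{Classification of clusters}\label{sec5}

Let $C$ be a coset on which $\psi^0$ has a nonzero cluster. Apply local operators at sites of $C$ to $\bv_0$, and let $\cS=\cS_C$ be the set of clusters on $C$ of the weights that occur. By (L1) and (L2), the cluster on $C$ of every weight of $M$ lies in $\cS_C$.

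We apply Lemma \ref{boxes} to the line spanned by an eigenvector of $\cH$. Its output is a nonzero eigenvector obtained from the given one by the corresponding local operators.

We say that a particle \emph{escapes} if $\cS$ contains $D'+\tau$ for a fixed $D'$ and infinitely many states $\tau$ of that particle. By Lemma \ref{shapes}(a), this forces $D'=0$.

\subsection{Lines with negative sum}

\begin{lemma}\label{neg}
Let $\omega_a$ be regular, and let $L$ be an $a$-line on which the clusters in $\cS$ have negative sum. Then $\cS$ is infinite, and each $D\in\cS$ differs from a state $\tau_a(u)$, $u\in L$, only by boxes on $L$.
\end{lemma}

\begin{proof}
Start from an eigenvector with cluster $D$. Apply operators $f_u$ with $u\in L$ as long as a nonzero vector results.

Suppose the process stops. Since the sum over $L$ is negative, there is a site starting from which all partial sums in the direction $\omega_a$ are negative. By Lemma \ref{boxes}(c), the leg on $L$ escapes.

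Suppose it does not stop. Only finitely many $f_u$ are nonzero on the initial vector. By (L2), the sites used are therefore bounded in the direction $\omega_a$. The clusters obtained are distinct and have bounded degree, so the sites are unbounded in the direction $-\omega_a$. At a late stage, let $u$ be the last site used in that direction. The current cluster has a pole at $u-\omega_a$ and vanishes further along $L$. By (L1), the operators $e_v$ at these sites kill the current vector. By the mirror of Lemma \ref{boxes}(c), the leg again escapes.

In both cases only boxes on $L$ were used, and $D'=0$.
\end{proof}

\subsection{Moving clusters}

\begin{prop}\label{moving}
If $\cS$ is infinite, it consists of states of one particle.
\end{prop}

\begin{proof}
By Lemma \ref{shapes}(a), two elements of $\cS$ differ by a translation $w$ with $z(w)\ne0$. Thus $D([w]-1)$ is a multiple of $\Phi$. Comparing moments shows that the clusters in $\cS$ have zero degree and zero first moment.

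\medskip
\emph{Case 1: $k/t$ is irrational, or some $\gamma$-line has nonzero sum.} If $k/t$ is irrational, the three factors of $\Phi$ are coprime in $\Z[\Lambda]$. So by Lemma \ref{shapes}(c), some line has nonzero sum. As the degree is zero, in both situations we get an $a$-line $L$ with negative sum, where $\omega_a=-\gamma$ in the rational one.

By Lemma \ref{neg}, each $D\in\cS$ equals $\pi\Phi$ for a function $\pi$ on $L$ that is eventually $1$ in the direction $-\omega_a$ and eventually $0$ in the direction $\omega_a$. So no box can be added or removed outside $L$. By Lemma \ref{boxes}(b), $D$ has no poles outside $L$.

Either $L+\omega_b\ne L+\omega_c$, or $\omega_b=\omega_c$. Hence for $u\in L$ the value $D(u+\omega_b)$ is a positive multiple of $\pi(u-\omega_a)-\pi(u)$. Thus $\pi$ is monotone, and $D$ is a state of the leg on $L$.

\medskip
\emph{Case 2: $k/t$ is rational and all $\gamma$-lines have sum zero.} Write $D=([-\gamma]-1)\mu$ with $\mu$ finitely supported. Adding a box at $u$ changes $\mu$ by
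\[
[u+\alpha]+[u+\beta]-[u]-[u+\gamma].
\]
Number the $\gamma$-lines $L_j$, $j\in\Z/\ell$, so that $L_j+\alpha=L_{j+1}$. The first moment of $D$ vanishes, so $\sum\mu(u)=0$. Hence there is a unique $\lambda\in\mathbb Q^\ell$ with zero sum such that
\[
\lambda_j-\lambda_{j+1}=\sum_{u\in L_j}\mu(u).
\]
Adding a box on $L_j$ lowers $\lambda_j$ by one and raises $\lambda_{j+1}$ by one. By Lemma \ref{shapes}(a), $\lambda$ takes finitely many values. Call $D$ \emph{extremal} if $\sum\lambda_j^2$ is maximal.

\smallskip
\emph{Reflections.} Let $D$ be extremal, with $\lambda_j\ge\lambda_{j+1}$. Removing a box on $L_j$ would increase the norm, so it is impossible. Go along $L_j$ in the direction $-\gamma$, and at each site add as many boxes as the order of the current pole. This is allowed by (L1) and Lemma \ref{boxes}(b). The number of boxes added at $u$ is
\[
\pi(u)=\max\big(0,\ \pi(u+\gamma)+\mu(u)-\mu(u+\gamma)\big).
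\]
If $\mu$ had a negative value on $L_j$, the process would never end and $\lambda$ would be unbounded. So $\mu\ge0$ on $L_j$, and $\pi=\mu|_{L_j}$.

We call this operation the \emph{reflection} in $L_j$. It exchanges $\lambda_j$ and $\lambda_{j+1}$, and it replaces $\mu|_{L_j}$ by $-[\gamma]\mu|_{L_j}$. The mirror operation applies when $\lambda_j\le\lambda_{j+1}$, and it is inverse to this one. Note that $\lambda$ is not constant, since otherwise $\mu\ge0$ everywhere and $D=0$.

\smallskip
\emph{Sweeps.} Start with any extremal cluster. After some reflections we may assume that each of $\lambda_{1-m_\beta},\dots,\lambda_0$ is at least as large as each of $\lambda_1,\dots,\lambda_{m_\alpha}$. A \emph{sweep} consists of the reflections in
\[
L_0,\quad L_1,\dots,L_{m_\alpha-1},\quad L_{-1},\dots,L_{1-m_\beta},\quad L_{m_\alpha},
\]
in this order, which is the order of a ribbon. Each step exchanges an entry of the first group, standing on the left, with an entry of the second group. So each step only adds boxes. A full sweep permutes each group cyclically, so it can be repeated indefinitely.

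Fix $u_0\in L_0$ and put $u_s=u_0+s\gamma$. Define a function $\phi_s\ge0$ on $Q(u_s)$ as follows: on $\rho(u_{s+j})$ it is the number of boxes added during sweep number $j+1$. Between two consecutive reflections in a line, each neighbouring line is reflected once. Therefore
\begin{equation}\label{wave}
\phi_s(v)=\phi_s(v-\alpha)+\phi_s(v-\beta)-\phi_s(v-\gamma),\qquad v\in Q(u_{s+1}).
\end{equation}
The first sweep adds a finite nonzero number of boxes. So there is a largest $s$ for which $\phi=\phi_s$ is nonzero. By \eqref{wave},
\[
\phi(u_s+i\alpha+j\beta)=\phi'_i+\phi''_j\qquad(i,j\ge0).
\]
The relation $m_\alpha\alpha=m_\beta\beta$ shows that $\phi'_{i+m_\alpha}-\phi'_i=\phi''_{j+m_\beta}-\phi''_j$ is a constant. The values of $\phi$ are values of $\mu$, so they are bounded and this constant is zero. Thus $\phi'$ and $\phi''$ are periodic.

Perform $j+1$ sweeps with $j$ large, and put $u=u_{s+j+1}$. Let $\pi$ count the boxes added so far. Then $\pi=0$ on $Q(u)$ and $\pi=\phi$ on $\rho(u-\gamma)$. By (L1), the current vector is killed by $f_v$ for all $v\in Q(u)$. The current cluster satisfies
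\begin{equation}\label{front}
D(v)=\pi(v-\gamma)-\pi(v-\alpha)-\pi(v-\beta),\qquad v\in Q(u).
\end{equation}

\smallskip
\emph{A particle escapes.} Suppose first that $\phi$ is a constant $p\ge1$. Then \eqref{front} equals $p([\hat u]-[u])$. By Lemma \ref{boxes}(d) we can add one box at each site of $\rho(u)$. We are then in the same situation at $u+\gamma$, with $p=1$. Repeating this, we see that the layer escapes. Hence the current cluster is the state $1_{C\setminus Q(u)}\Phi$.

Suppose next that $\phi'$ is not constant; the case of $\phi''$ is symmetric. Then $m_\alpha\ge2$, so $\beta$ is regular. Choose $j$ with $\phi'_{j+2}>\phi'_{j+1}$. By \eqref{front},
\[
D(u+\alpha)=\phi'_{j+1}-\phi'_{j+2}<0,\qquad D(u+\alpha+i\beta)=0\quad(i\ge1).
\]
By Lemma \ref{boxes}(c), a leg along $\beta$ escapes. Hence the current cluster is a state of this leg.

\smallskip
\emph{Conclusion.} By \eqref{corners}, reflections take states of these particles to states. Reflections are reversible, so every extremal cluster is a state. All permutations of $\lambda$ are realized by reflections, so \eqref{corners} also shows that any two entries of an extremal $\lambda$ differ by at most one. Such a vector has the smallest norm in its class modulo integer vectors with zero sum. Hence every cluster in $\cS$ is extremal, and is therefore a state. By Remark \ref{coincide}, all these states belong to one particle.
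\end{proof}

\subsection{Static clusters}

\begin{prop}\label{static}
There is an $N$ such that all weights of $M$ lie in $\cW_N$.
\end{prop}

\begin{proof}
Let $\Xi$ be the union of the cosets $C$ for which $\cS_C$ is finite. Write $\psi^0=\psi'\chi$, where the divisor of $\psi'$ is the part on $\Xi$, and both factors are ratios of monic polynomials. By Proposition \ref{moving}, the divisor of $\chi$ is a sum of states of particles. By Lemma \ref{shapes}(b), their positions are algebraically independent.

Thus $\psi'$ has total degree $1$ and zero first moment. Suppose $r\ge2$. Then $\omega_1$ is regular, so by Lemma \ref{neg} each $\psi'_i$ has nonnegative degree. Hence $\deg\psi'_i=\delta_{ij}$ for some $j$. If $n_i$ is the number of legs of kind $1$ and colour $i$, then
\[
\delta_{i0}-\delta_{ij}=n_{i+1}+n_{i-1}-2n_i.
\]
Multiplying by $i$ and summing modulo $r$ gives $j=0$. It follows that all $n_i$ are equal. So for every $r$, the tuple $\psi'$ is a weight.

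Let $M'$ be the span of the vectors obtained from $\bv_0$ by local operators at sites of $\Xi$. It has finitely many weights. On $M'$ consider
\[
e'[g]=\sum_{u\in\Xi}e_u[g],\qquad f'[g]=\sum_{u\in\Xi}f_u[g/\chi],
\]
together with the operator-valued series $\psi/\chi$, whose poles lie in $\Xi$. On any given vector we have $e'[g]=e[g\varepsilon]$ and $f'[g]=f[g\varepsilon']$, where $\varepsilon$ and $\varepsilon'$ are polynomials approximating $1_\Xi$ and $1_\Xi/\chi$ at finitely many sites. So (R1) and (R2) hold for the new operators. Multiplying $G$ by $\prod\varepsilon(u_j)$ or $\prod\varepsilon'(u_j)$ preserves the condition $\sy(G)=0$. By Proposition \ref{tri}, the new operators make $M'$ a $\D$-module.

An element of degree $p$ changes the number of boxes of colour $0$ by $p$. So $T_{p,0}(g)$ acts on $M'$ by zero for large $p$. By \eqref{lower}, all $T_{p,q}(g)$ then act by zero. Thus $e'=f'=0$, and by (R2) $\psi'$ has no poles. Hence its divisor is $[0]$, and no box can be added or removed on $\Xi$.
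\end{proof}

\section{Quotients of the DDCA}

\subsection{The classification}

\begin{lemma}\label{unique}
Let $M$ be a $\D\otimes F$-module generated by a nonzero eigenvector $\bv_0$ of $\cH$. Suppose that $M$ has the finiteness properties of Lemma \ref{artin} and that all its weights lie in $\cW_N$. Then $M\cong M_N$.
\end{lemma}

\begin{proof}
Let $\psi^0$ be the weight of $\bv_0$. Let $M''\subset M\oplus M_N$ be generated by $\bv=(\bv_0,|\psi^0\rangle)$. The $\psi^0$-weight space of $M''$ is spanned by vectors $f_{v_1}\cdots f_{v_n}e_{u_n}\cdots e_{u_1}\bv$ in which the $v_j$ are a permutation of the $u_j$.

If such a vector is nonzero, the sites $u_j$ lie outside the sets $\Sigma$ that describe $\psi^0$. So $\psi^0\ominus u_j\notin\cW_N$, and $f_{u_j}\bv=0$. Moving the $f$'s to the right shows that our vector is a multiple of $\bv$. Hence the kernels of the projections of $M''$ to $M$ and to $M_N$ do not contain the weight $\psi^0$.

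On the other hand, by Lemma \ref{boxes}(b) and its mirror, any addable or removable site can be added or removed in any submodule. So every nonzero submodule of $M''$ contains all the weights of $\cW_N$. Both kernels therefore vanish, and the projection to $M_N$ is onto.
\end{proof}

\begin{prop}\label{key}
Let $I\subset\D_\nu$ be a proper nonzero ideal, and let $\psi^0$ be a generic weight for it. Then $\psi^0\in\cW_N$ for some $N$ with $\nu(N)=\nu$, and $I\subset I_N$. Moreover, there is an $s\ge1$ with the following property: for each $\xi\in I_N^s$ there is $h\in\cH_\nu$ with $\xi h\in I$ and $h(\psi^0)\ne0$.
\end{prop}

\begin{proof}
By Proposition \ref{static} and Lemma \ref{unique}, the module $A\otimes_RF$ of Construction \ref{module} is isomorphic to $M_N$. So $I\subset I_N$, and $I_N$ kills $A\otimes_R(R_\p/\p R_\p)$. Let $s$ be the length of the Artinian ring $R_\p$. Then $I_N^s$ kills $A\otimes_RR_\p$. Applying this to $1\otimes1$ gives the last claim.
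\end{proof}

\begin{thm}\label{main}
Let $r\ge1$, $tk(t+rk)\ne0$ and $\nu\in\C$. The nonzero strongly prime ideals of $\D_\nu$ are exactly the ideals $I_N$ with $\nu(N)=\nu$. They are pairwise distinct, apart from the identifications of Remark \ref{coincide}. Every proper nonzero ideal of $\D_\nu$ is contained in one of them.
\end{thm}

\begin{proof}
The last claim is part of Proposition \ref{key}.

Let $I\ne0$ be strongly prime, and take $N$ and $s$ as in that proposition. Suppose $I\ne I_N$. Since $I$ is prime, the image of $I_N^s$ in $\D_\nu/I$ is a nonzero ideal. But any finite subset of this ideal is killed on the right by a product of elements $h$ with $h(\psi^0)\ne0$, and such a product is nonzero modulo $I$. This is a contradiction, so $I=I_N$.

Conversely, fix $N$, and let $d$ be the number of its particles. A particle has finitely many states up to colour-preserving translation. So the weights in $\cW_N$ have only finitely many kernels $\p_1,\dots,\p_m\subset\cH_\nu$. Each quotient $\cH_\nu/\p_j$ has transcendence degree $d$, and $I_N\cap\cH_\nu=\bigcap\p_j$. Hence $I_N\ne0$, and the generic weights for $I_N$ are the conjugates of the elements of $\cW_N$. In particular $I_N$ determines $N$.

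Let $J\supsetneq I_N$ be an ideal. If $J\cap\cH_\nu\subset\p_j$ for some $j$, then a weight in $\cW_N$ is generic for $J$. Proposition \ref{key} would give $J\subset I_N$, which is false. By prime avoidance, $J$ therefore contains an element of $\cH_\nu$ that lies in no $\p_j$. This element acts invertibly on the faithful $\cA_N$-module $M_N$, so it is not a zero divisor in $\cA_N$. Thus $I_N$ is strongly prime.
\end{proof}

\subsection{Applications}

\begin{cor}
The algebra $\D_\nu$ is simple if and only if
\[
\nu\notin\Z_{\ge0}\,\frac tk+\Z_{\ge0}-\Z_{\ge0}\,\frac t{t+rk}.
\]
If $k/t$ is neither rational nor quadratic over $\mathbb Q$, then every $\cA_N$ is simple, and $\D_\nu$ has at most one nonzero strongly prime ideal.
\end{cor}

\begin{proof}
The number $\nu_0$ lies in the displayed set, since a layer contributes to $K$ as much as a collection of legs. So the first claim follows from Theorem \ref{main}. Under the second hypothesis the three generators of this set are linearly independent over $\mathbb Q$, so $\nu$ determines $N$.
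\end{proof}

For $\nu\ne0$, the elements $T_{1,0}(1)$ and $T_{0,1}(1)$ generate a Weyl algebra $\mathbb W$, and their adjoint actions are locally nilpotent. So $\D_\nu=\mathbb W\otimes\D_\nu^{\rm red}$, where $\D_\nu^{\rm red}$ is the centralizer of $\mathbb W$.

\begin{cor}
Let $\nu\ne0$, and let $E$ be a finite-dimensional simple $\D_\nu^{\rm red}$-module. Then $\mathbb W\otimes\End E=\cA_N$, where $N$ consists of a single particle, and this particle determines $E$. In particular $\nu$ is one of $1$, $-t/(t+rk)$ and $\nu_0$, or else $r=1$ and $\nu=t/k$.
\end{cor}

\begin{proof}
The algebra $\mathbb W\otimes\End E$ is a simple quotient of $\D_\nu$ with a nonzero kernel, so it is some $\cA_N$. The grading of $\D_\nu$ is inner, given by $T_{1,1}(1)$, so it descends to this quotient. The part of degree zero is a finitely generated module over $\C[T_{1,0}(1)T_{0,1}(1)]$, and it contains the image of $\cH$. So this image has transcendence degree at most one, and $N$ has at most one particle. It has exactly one, since $\nu\ne0$.
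\end{proof}

\begin{cor}\label{domain}
Let $r\ge2$. If the quotient of $\D_\nu$ by a proper nonzero ideal is a domain, then it is $\cA_{(0,n,0,0)}$ with $\nu=nt/k$.
\end{cor}

\begin{proof}
The quotient is some $\cA_N$. Suppose $N$ contains a particle other than a leg of kind $1$. For $\psi\in\cW_N$, add up the first moments in colour $i$ of all clusters that have degree zero in every colour. The result is a complex number that depends only on the kernel of $\psi$. Adding a box of colour $i$ to such a cluster changes it by $-2\epsilon_1$. So the image of $\cH$ in $\cA_N$ has at least two minimal primes, and it is not a domain.
\end{proof}

\begin{rem}
The conjecture at the end of \cite{Ka} asserts that $B_{t,k}(n,r)$ is isomorphic to a quantized Gieseker variety, that is, to a quantum Hamiltonian reduction of the differential operators on $\mathfrak{gl}_n\oplus\mathrm{Hom}(\C^r,\C^n)$. For $r\ge2$ this cannot hold. The reduction is a domain, because its associated graded algebra is the coordinate ring of the affine Gieseker variety (see \cite{Lo2}). But the nonzero element $T_{0,0}(E_{12})$ of $B_{t,k}(n,r)$ is nilpotent.

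By the comparison in \cite{Co,GRZ}, which we have not used elsewhere, these reductions are quotients of the DDCA. Corollary \ref{domain} then shows that they are algebras of the form $\cA_{(0,n,0,0)}$, whereas $B_{t,k}(n,r)=\cA_{(0,0,n,0)}$. So the two sides of the conjecture describe particles of kinds $1$ and $2$ respectively. Theorem \ref{main} says that, together with kind $3$ and the layers, these are all the particles that occur.
\end{rem}

\end{document}
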